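# Optimal Convergence Rates for Learning Nonlinear Solution Operators from Noisy Data in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nonlinear operator that maps an input to the solution of an equation with unknown coefficients or an unknown nonlinearity. Each training solution is observed once, in white noise or through a single noisy point value. Suppose that the equation can be written as a Hilbert space contraction that is affine in the unknown. We show that $O(\log N)$ ridge regressions, performed one after another, learn the operator from $N$ samples. For every input distribution, and without knowing it, the estimator attains the local minimax risk up to a constant factor and an additive term of order $(\log N)/N$. This risk has the same order as that of an explicit linear regression problem. The theory covers reaction–diffusion systems, Navier–Stokes flow, Darcy flow and quasilinear diffusion, with no smallness condition. An energy inequality alone still gives polynomial complexity, which brings in equations with shocks. Under the hardness of learning parity with noise, a Lipschitz stability estimate does not.

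## 1. Introduction

Many operators that one would like to learn are nonlinear and are defined through a partial differential equation (PDE) whose terms are not fully known. For linear operators with a known eigenbasis, de Hoop, Kovachki, Nelsen and Stuart [1] gave an explicit estimator with sharp convergence rates. Two of the directions that they leave open are the statistical analysis of structured nonlinear operators and the estimation of a differential operator from noisy solutions, where the noise enters the covariates. Both are present in the following problem. Let $H$ and $\Theta$ be real separable Hilbert spaces and let $U$ be any measurable space.

**Main Problem.** *For each input $u\in U$, let $G^\dagger(u)\in H$ solve*
$$v=T_{\theta^\dagger}(u,v),\qquad T_\theta(u,v):=b(u,v)+\Phi(u,v)\theta. \tag{1.1}$$
*The vector $b(u,v)$ and the linear map $\Phi(u,v)\colon\Theta\to H$ are known nonlinear functions of $(u,v)$, and $\theta^\dagger\in\Theta$ is unknown. Given independent inputs $u_n$ from an unknown law $\nu$ and noisy outputs*
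$$y_n=G^\dagger(u_n)+\xi_n,\qquad n=1,\dots,N, \tag{1.2}$$
*compute an estimator of $G^\dagger$ with small error in $L^2_\nu(U;H)$.*

For example, Duhamel's formula puts $\partial_tv=\Delta v+f(v)$, $v(0)=u$, in the form (1.1), with the function $f$ as the unknown $\theta$. The solution depends nonlinearly on $\theta$, so least squares fitting is nonconvex. We ask:

> *Does a nonlinear solution operator need more data than a linear one, and can the best rate be reached efficiently?*

### 1.1. Key ideas

**A linear problem with unobserved covariates.** Substituting (1.1) into (1.2) gives
$$y_n=b(u_n,G^\dagger(u_n))+\Phi(u_n,G^\dagger(u_n))\theta^\dagger+\xi_n .$$
If $b$ and $\Phi$ were frozen at these values and given to us, this would be a linear regression with design covariance
$$\Sigma^\dagger:=\mathbb E_{u\sim\nu}\,\Phi(u,G^\dagger(u))^*\Phi(u,G^\dagger(u)).$$
Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues and let $\gamma$ be the noise level. The classical minimax rate [2] of the associated sequence model over $\|\theta\|\le1$ is
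$$r_N:=\min_{k\ge0}\Big(\frac{\gamma^2k}{N}+\mu_{k+1}\Big). \tag{1.3}$$
The covariates, however, are the clean solutions. Denoising each $y_n$ separately cannot recover them, because each is seen only once at a fixed noise level.

**Predicted covariates.** Suppose that we already have a rough predictor $w\colon U\to H$. We regress fresh outputs on the covariates $\Phi(u_n,w(u_n))$, which do not involve the noise in those outputs. This regression is misspecified. But if $T_{\theta^\dagger}$ is a contraction, then the linear model contains the predictor $u\mapsto T_{\theta^\dagger}(u,w(u))$, which is better than $w$ by a fixed factor. The fitted predictor inherits this gain, up to statistical error. Repeating the step builds a deep operator network, one convex problem at a time.

**Keeping the exact rate.** Three further points are needed. The regression bound must have a leading constant close to one, or it would cancel the contraction. The statistical error must be expressed through $\Sigma^\dagger$, although the regression sees a different covariance; the discrepancy turns out to cost only a small fraction of the current error. Finally, geometrically growing batches avoid a logarithmic loss from sample splitting.

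### 1.2. Main result

Write $\|w\|_\nu^2:=\int\|w(u)\|^2\,\nu(du)$. The following statement is a special case of Theorems 3.2 and 3.3.

**Theorem 1.1 (optimal rate for every input distribution).** *Suppose that $T_\theta(u,\cdot)$ is a $\kappa$-contraction of $H$, with $\kappa<1$ and fixed point $G_\theta(u)$, for all $u$ and all $\|\theta\|\le1$. Suppose that $\Phi(u,\cdot)$ is bounded by $B$ and $L$-Lipschitz in the Hilbert–Schmidt norm, and that a known $w_0$ satisfies $\|w_0-G_\theta\|_\nu\le E_0$ for all such $\theta$. Let the noise be Gaussian white noise of level $\gamma$.*

*There is an estimator $\widehat G$, built from $O(\log N)$ ridge regressions without knowledge of $\nu$, such that for all $\nu$, $N$ and $\|\theta^\dagger\|\le1$,*
$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le C\Big(r_N+\frac{\gamma^2+\log(2N)}{N}\Big).$$
*If $\|\theta^\dagger\|\le1/2$, then every estimator, even one that knows $\nu$, has risk at least $c\,r_N$ at some $\|\theta\|\le1$ with $\|G_\theta-G^\dagger\|_\nu^2\le r_N$. The constants $c,C>0$ depend only on $\kappa,B,L,E_0$.*

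No condition is placed on $\nu$ or on the decay of the $\mu_j$. The parameter need not be identifiable, and $G^\dagger$ need not be continuous in $u$.

### 1.3. Examples

The contraction hypothesis may look like a smallness condition. In the following examples it is obtained from a choice of equivalent norm. Details are in section 4.

**Semilinear evolution.** For reaction–diffusion systems, viscous conservation laws and the Navier–Stokes equations, the norm carries an exponential weight in time. Let the whole nonlinearity be an unknown $H^s$ function of $m$ variables. The squared error is then $O(N^{-2s/(2s+m)})$ for every law of the initial data, however slowly its covariance decays.

**Darcy flow and quasilinear diffusion.** The usual iteration contracts in $H^1$, whereas the data are measured in $L^2$. We use a norm that behaves like $H^1$ at low frequencies and like $L^2$ at high frequencies.

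**Shocks.** For convex Hamilton–Jacobi equations, Picard iteration loses derivatives. An energy inequality survives the formation of singularities and gives an algebraic rate.

### 1.4. Related work

**Rates in operator learning.** The linear theory of [1] has been extended to non-diagonal classes [3, 4]. For nonlinear operators, finite smoothness allows only logarithmic rates [5]. Holomorphy gives algebraic rates, with exponents tied to the decay of the inputs [6, 7]. The survey [8] calls for operator classes that go beyond regularity, and for a theory that joins approximation, statistics and optimization.

Architectures that emulate PDE solvers have been analyzed by Taniguchi and Sonoda [9], for Picard iteration, and by Chandramoorthy, Sanz-Alonso and Waniorek [10], for spectral schemes. These papers prove generalization bounds for neural operator classes whose training problems are nonconvex. We obtain matching upper and lower bounds together with a training algorithm. On the other hand, [10] treats final-time data, which we do not.

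**Efficient nonlinear inversion.** Polynomial-time posterior computation from a good initial point was established in [11]. Wang [12] gives global polynomial-time estimators for elliptic inverse problems. His plug-in method first denoises one solution from many measurements and then fits the equation. That first step is unavailable in (1.2). For sampled trajectories, instrumental variables give another way to remove the bias caused by noisy covariates [13].

**Origins of the method.** Regressing on simulated states is an old device in system identification, where convergence rests on a positive real condition [14]. Coercivity replaces derivatives in Kügler's iteration for elliptic parameter identification [15], and monotonicity plays a similar part in [16]. Training each stage on the outputs of earlier stages appears in forward training [17], supervised descent [18] and boosted residual networks [19]. Our ridge regression lemma adapts the leave-one-out and exchangeability arguments of [20, 21]. To our knowledge, it is new that such a scheme is minimax optimal for nonlinear solution operators, simultaneously for all input distributions.

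### 1.5. Contributions

- **(C1)** We determine the local minimax risk of Main Problem for every input distribution, up to constants and a term of order $(\log N)/N$, and attain it with $O(\log N)$ linear regressions.
- **(C2)** We recover the equation itself at the same rate, despite the errors in the covariates, and deduce bounds under distribution shift.
- **(C3)** We show that an energy inequality suffices for efficient learning and that, conditionally, Lipschitz stability does not.
- **(C4)** We verify the hypotheses for four families of nonlinear equations.

### 1.6. Outline

Section 2 defines the data model and the estimator. Section 3 states the general results, and section 4 applies them to PDEs. Section 5 discusses limitations. The main proofs are in Appendix A, supporting lemmas in Appendix B, and the proofs for section 4 in Appendix C.

## 2. Setup

### 2.1. Preliminaries

All maps are assumed measurable. For a nonnegative trace-class operator $\Sigma$, let $\mu_1(\Sigma)\ge\mu_2(\Sigma)\ge\cdots$ be its eigenvalues, padded with zeros. For $t>0$, put
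$$\mathcal R(\Sigma,t):=\min_{k\ge0}\big(tk+\mu_{k+1}(\Sigma)\big).$$
This is nondecreasing in $t$, and $\mathcal R(\Sigma,ct)\le c\,\mathcal R(\Sigma,t)$ for $c\ge1$.

For each $u$, we are given a closed convex set $\mathcal W(u)\subseteq H$ on which $b(u,\cdot)$ and $\Phi(u,\cdot)$ are defined. It records a priori bounds on the solution and may be all of $H$. Its metric projection is $\Pi_u$. A *predictor* is a map $w$ with $w(u)\in\mathcal W(u)$ for all $u$, and
$$\Sigma_w:=\mathbb E_{u\sim\nu}\,\Phi(u,w(u))^*\Phi(u,w(u)).$$
Thus $\Sigma^\dagger=\Sigma_{G^\dagger}$ and $r_N=\mathcal R(\Sigma^\dagger,\gamma^2/N)$.

### 2.2. Data model

The pairs $(u_n,\xi_n)$ are independent and identically distributed. Each $\xi_n$ is a linear random process $h\mapsto\langle\xi_n,h\rangle$ on $H$ such that, for a known $\gamma>0$,
$$\mathbb E[\langle\xi_n,h\rangle\mid u_n]=0,\qquad \mathbb E[\langle\xi_n,h\rangle^2\mid u_n]\le\gamma^2\|h\|^2. \tag{2.1}$$
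This includes Gaussian white noise.

It also includes *one noisy point value per solution*. Let $H=L^2$ on a domain of unit volume, and suppose that $|G^\dagger(u)|\le M$ pointwise. Observe a uniform random point $X$ and $Y=G^\dagger(u)(X)+\epsilon$, where $\epsilon$ is independent and centered with variance $\sigma^2$. Then $\langle y,h\rangle:=Yh(X)$ satisfies (1.2) and (2.1) with $\gamma^2=M^2+\sigma^2$.

Passing to an equivalent inner product $\langle Q\cdot,\cdot\rangle$ only replaces $\gamma^2$ by $\|Q\|\gamma^2$. One reads the data as $h\mapsto\langle y,Qh\rangle$.

### 2.3. The estimator

The estimator uses $\gamma$, an initial predictor $w_0$, and the constants $B>0$ and $\rho\in(0,1]$ of Assumption 3.1 below.

**One layer.** Take a predictor $w$ and $2n$ fresh samples. Put $\Phi_i=\Phi(u_i,w(u_i))$ and $z_i=y_i-b(u_i,w(u_i))$.

1. Form $\widehat\Sigma=n^{-1}\sum_{i=n+1}^{2n}\Phi_i^*\Phi_i$. Let $\hat k\ge0$ minimize $\rho\gamma^2k/n+\mu_{k+1}(\widehat\Sigma)$. Let $P$ project onto the first $\hat k$ eigenvectors of $\widehat\Sigma$.
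2. With $\tau=8B^2/\rho$, compute
$$\hat\theta=\Big(\tau I+\sum_{i=1}^nP\Phi_i^*\Phi_iP\Big)^{-1}\sum_{i=1}^nP\Phi_i^*z_i .$$
3. Return the predictor $w^+(u)=\Pi_uT_{\hat\theta}(u,w(u))$.

Under white noise, step 2 is a conjugate Gaussian posterior mean, as in [1]. The fitted map $T_{\hat\theta}$ need not be a contraction, and no fitted equation is ever solved.

**All layers.** Put $q=1-\rho/8$ and $n_i=\lfloor\rho Nq^i/16\rfloor$ for $i\ge0$. Let $K$ be the number of positive $n_i$. Starting from $w_0$, apply $K$ layers on disjoint batches with $n=n_{K-1},\dots,n_1,n_0$, in that order. The result is $\widehat G$. We have
$$2\sum_in_i\le N,\qquad K\le1+\frac{8\log N}{\rho},\qquad q^K\le\frac{16}{\rho N},\qquad n_i\ge\frac{\rho Nq^i}{32}\quad(i<K). \tag{2.2}$$

**Cost.** If $\dim\Theta=D$, training uses $O(NK)$ evaluations of $b$, $\Phi$ and $\Pi_u$, together with $O(ND^2)$ inner products in $H$ and $K$ eigendecompositions and linear solves of size $D$. *Polynomial time* refers to this operation count. The cost of one operation in $H$ depends on the spatial discretization, which we do not analyze. Infinite-dimensional $\Theta$ is truncated as described in subsection 3.1.

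## 3. Convergence rates

### 3.1. Main assumptions

**Assumption 3.1.** The following hold for all $u\in U$ and $w,w'\in\mathcal W(u)$.

- **(A1)** (*initial guess*) The maps $G^\dagger$ and $w_0$ are predictors, and $\|w_0-G^\dagger\|_\nu\le E_0$.
- **(A2)** (*bounded features*) $\|\Phi(u,w)\|_{\rm HS}\le B$.
- **(A3)** (*contraction toward the truth*) For some fixed $\|\theta^\dagger\|\le1$ and $a\ge0$,
$$\|T_{\theta^\dagger}(u,w)-G^\dagger(u)\|^2\le(1-\rho)\|w-G^\dagger(u)\|^2+\rho a^2 .$$
- **(A4)** (*Lipschitz features*) $\|\Phi(u,w)-\Phi(u,w')\|_{\rm HS}\le L\|w-w'\|$.

The constant $E_0$ need not be small, so (A1) is not a warm start. Condition (A3) concerns only the true parameter. Its slack $a$ allows (1.1) to hold approximately.

The slack also accounts for truncation. Let $\{\mathsf e_j\}$ be an orthonormal basis of $\Theta$, and choose $D$ so that $\sum_{j>D}\|\Phi(u,w)\mathsf e_j\|^2\le1/N$ uniformly. By Young's inequality, the first $D$ features satisfy (A3) with $\rho/2$ in place of $\rho$ and $3a^2+6/(\rho^2N)$ in place of $a^2$. The eigenvalues of $\Sigma^\dagger$ can only decrease. Truncation therefore preserves the rates below. In section 4, $D$ is polynomial in $N$.

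### 3.2. Upper bounds

**Theorem 3.2 (upper bound).** *There is an absolute constant $C$ such that, under (A1)–(A4), for every $\nu$ and $N$,*
$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le8a^2+\frac{C}{\rho^2}\,r_N+\frac{C}{\rho^4}\,\frac{B^2\log(2N)+\gamma^2L^2+E_0^2}{N}. \tag{3.1}$$
*Under (A1)–(A3) alone,*
$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le8a^2+\frac{C}{\rho^2}\,\frac{\gamma B}{\sqrt N}+\frac{C}{\rho^3}\,\frac{B^2\log(2N)+E_0^2}{N}. \tag{3.2}$$

### 3.3. Lower bounds

Call $\theta$ *admissible* if $\|\theta\|\le1$ and there is a predictor $G_\theta$ such that (A1) and (A3) hold for the pair $(\theta,G_\theta)$ with $a=0$. Let $P_\theta$ be the law of one observation when the truth is $G_\theta$. For the lower bound we assume that, for some $A\ge1$,
$$\mathrm{KL}(P_\theta\,\|\,P_{\theta'})\le\frac{A}{2\gamma^2}\|G_\theta-G_{\theta'}\|_\nu^2. \tag{3.3}$$
Gaussian white noise satisfies this with $A=1$. Point values with Gaussian errors satisfy it with $A=\gamma^2/\sigma^2$. An equivalent norm changes only $A$.

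**Theorem 3.3 (local minimax optimality).** *Assume (A2), (A4) and (3.3). Suppose that all $\theta$ with $\|\theta-\theta^\dagger\|\le R_0$ are admissible, where $R_0>0$, and put*
$$\mathcal N=\{\theta:\ \|\theta-\theta^\dagger\|\le R_0,\ \|G_\theta-G^\dagger\|_\nu^2\le r_N\}.$$
*Then, for every $\nu$ and $N$,*
$$c\,r_N\le\inf_{\widetilde G}\sup_{\theta\in\mathcal N}\mathbb E_\theta\|\widetilde G-G_\theta\|_\nu^2\le\sup_{\theta\in\mathcal N}\mathbb E_\theta\|\widehat G-G_\theta\|_\nu^2\le C\Big(r_N+\frac{\gamma^2+\log(2N)}N\Big).$$
*The infimum is over all estimators. The constants $c,C>0$ depend only on $\rho,B,L,E_0,R_0,A$.*

### 3.4. Recovery of the equation and distribution shift

One more convex problem turns $\widehat G$ into a single equation. Let $\mathcal C$ be a closed convex subset of the unit ball of $\Theta$ that contains $\theta^\dagger$. Draw $N$ further inputs $u_i'$ from $\nu$, without outputs, and choose
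$$\tilde\theta\in\operatorname*{argmin}_{\theta\in\mathcal C}\sum_{i=1}^N\big\|T_\theta(u_i',\widehat G(u_i'))-\widehat G(u_i')\big\|^2 .$$

**Theorem 3.4 (equation recovery).** *Assume (A1)–(A4) with $a=0$, and put $\bar r_N=r_N+(\gamma^2+\log(2N))/N$. Then*
$$\mathbb E\big\|(\Sigma^\dagger)^{1/2}(\tilde\theta-\theta^\dagger)\big\|^2\le C\,\bar r_N .$$
*Suppose also that every $\theta\in\mathcal C$ is admissible. Let $\nu'$ be a test distribution, and define $\Sigma'$ like $\Sigma^\dagger$ with $\nu'$ in place of $\nu$. If $\Sigma'\preceq c'(\Sigma^\dagger)^\vartheta$ for some $\vartheta\in(0,1]$, then*
$$\mathbb E\|G_{\tilde\theta}-G^\dagger\|_{\nu'}^2\le Cc'\,\bar r_N^{\,\vartheta}.$$
*Here $C$ depends only on $\rho,B,L,E_0$.*

In the diagonal linear model of [1], the two spectra are $j^{-2(\alpha+s)}$ and $j^{-2(\alpha'+s)}$. For $\alpha'\le\alpha$, these spectra give the exponent $(2\alpha'+2s)/(2\alpha+2s+1)$, which is the one found there for a matching prior.

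### 3.5. Energy inequalities

Uniqueness for a PDE is often proved by testing the residual against the difference of two solutions. Such an argument already implies efficient learnability.

**Corollary 3.5 (energy inequality).** *Let $G^\dagger$ be a predictor. Let $F_\theta(u,w)=F_0(u,w)+\Psi(u,w)\theta\in H$, with $F_0$ and $\Psi$ known and $\|\Psi\|_{\rm HS}\le M$. Suppose that, for some $\|\theta^\dagger\|\le1$, $p\ge2$ and $0<c\le M/2$,*
$$\|F_{\theta^\dagger}(u,w)\|\le M,\qquad\langle F_{\theta^\dagger}(u,w),\,w-G^\dagger(u)\rangle\ge c\,\|w-G^\dagger(u)\|^p \tag{3.4}$$
*for all $u$ and $w\in\mathcal W(u)$. Given $\varepsilon\in(0,1]$, apply the estimator to $T_\theta=w-c\varepsilon^pM^{-2}F_\theta$, with $\rho=2c^2\varepsilon^{2p-2}/M^2$ and $B=\varepsilon^p$. Then*
$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le13\varepsilon^2\quad\text{whenever}\quad N\ge C'\varepsilon^{-(6p-4)},$$
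*where $C'$ is polynomial in $M/c$ and $\gamma$.*

No continuity of $F_\theta$ in $w$ is needed, so it may be a differential operator. We do not claim that the exponent is optimal.

### 3.6. Stability is not enough

One might hope to replace (3.4) by the weaker statement that a small residual implies a small error. This would contradict a standard cryptographic conjecture [22]. The *learning parity with noise* (LPN) conjecture says that no polynomial-time algorithm recovers a uniform $s\in\mathbb F_2^n$ with probability at least $3/4$ from samples $(x,\,x\cdot s+e)$, where $x$ is uniform and $e$ is an independent Bernoulli$(1/4)$ bit.

**Proposition 3.6 (hardness under Lipschitz stability).** *For each $n$, there is a family of operators with values in $\mathcal W=[-1,1]^n\subset\mathbb R^n$, observed with $\gamma^2=3$, that has the following properties.*

1. *There is a residual $F_\theta=F_0-\sqrt n\,\theta$, and each operator $G^\dagger$ has a unit vector $\theta^\dagger$ such that, on $\mathcal W$,*
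$$\frac{\|w-G^\dagger(u)\|}{2\sqrt n}\le\|F_{\theta^\dagger}(u,w)\|\le2\sqrt n\,\|w-G^\dagger(u)\| .$$
2. *The map $F_0$ is computable in polynomial time, and so is $G^\dagger$ when $\theta^\dagger$ is given.*
3. *Under the LPN conjecture, no estimator with polynomial training and evaluation time has risk at most $1/4$ on the whole family.*

## 4. Applications

We expand an unknown function of $m$ real variables in a real trigonometric orthonormal basis $\{\zeta_j\}$, vector-valued if needed and ordered by frequency:
$$f_\theta=\sum_j\theta_j\psi_j,\qquad\psi_j=Rj^{-s/m}\zeta_j,\qquad\theta\in\Theta=\ell^2 .$$
The unit ball of $\Theta$ is then a ball in the periodic Sobolev space $H^s$, and its radius $R$ is arbitrary. Periodicity is no restriction when the arguments of $f$ stay in a known bounded set, because $f$ may be modified outside that set. Constants in this section may depend on $R$, $s$ and the stated bounds, but not on $\nu$. Domains carry normalized measure, and errors are measured in $L^2$.

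### 4.1. Semilinear evolution equations

Consider an $\mathbb R^m$-valued field on $[0,1]\times\Omega$ that solves
$$v(t)=v_0[u](t)+\int_0^tS(t-t')f(v(t'))\,dt'. \tag{4.1}$$
The free evolution $v_0[u]\in L^2$ and the linear operators $S(t)$ are known, and $\|S(t)\|_{L^2\to L^2}$ is integrable on $(0,1)$. The choices $e^{t\Delta}$ and $e^{t\Delta}\operatorname{div}$ give reaction–diffusion systems and viscous conservation laws. Semilinear wave and Schrödinger equations also have this form.

With the Leray projection $\mathbb P$, the choice $S(t)=e^{t\Delta}\mathbb P\operatorname{div}$ and $f(v)=-v\otimes v$ gives the Navier–Stokes equations on a torus. This applies on any set of initial data whose solutions obey a known pointwise bound.

**Theorem 4.1.** *Let $f=f_{\theta^\dagger}$ with $\|\theta^\dagger\|\le1$ and $s>m/2+1$. In a norm equivalent to $L^2$, Assumption 3.1 holds with $a=0$ and every $\|\theta\|\le1$ is admissible. For fixed $\gamma$ and every $\nu$,*
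$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le CN^{-2s/(2s+m)}. \tag{4.2}$$
*For reaction–diffusion systems on a torus in Gaussian white noise, there is a law $\nu$ for which (4.2) is the minimax rate over $\|\theta\|\le1$.*

For other laws $r_N$ can be smaller, and the estimator adapts to it.

### 4.2. Darcy flow and quasilinear diffusion

On $\mathbb T^d$, consider solutions with zero spatial mean of
$$\iota\,\partial_tv-\operatorname{div}f(x,u(x),\nabla v)=g. \tag{4.3}$$
Here $\iota\in\{0,1\}$ and $g\in L^2$ is known. If $\iota=1$, then $t\in[0,1]$ and the initial datum is known. Let $m$ be the number of scalar arguments of $f$.

Assume that the inputs are $M$-Lipschitz and that the solutions lie in the set $\mathcal W$ of functions $w$ with zero spatial mean and $\|D_x^2w\|_\infty\le M$. Assume also that, for known $c_0,C_0>0$,
$$\eta\cdot D_pf(x,u(x),p)\,\eta\ge c_0|\eta|^2,\qquad|D_pf(x,u(x),p)|\le C_0,$$
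for $p$ in a ball that contains all values of $\nabla w$ for $w\in\mathcal W$. The contrast $C_0/c_0$ is arbitrary. Darcy flow is the case $\iota=0$ and $f=up$. There, Schauder estimates give the bound on $v$ for Hölder $g$ and uniformly positive coefficients bounded in $C^{1,\alpha}$.

**Theorem 4.2.** *Let $f=f_{\theta^\dagger}$ with $\|\theta^\dagger\|\le1$ and $s>m/2+2$. In a norm equivalent to $L^2$, Assumption 3.1 holds with $a=0$, and (4.2) holds for every $\nu$. Every $\|\theta\|\le1$ for which the above hypotheses hold is admissible.*

### 4.3. Unknown linear part

The linear part of the equation need not be known either. Suppose that $v\in L^2(\Omega)$ solves
$$v=\mathcal K\,[f(u(\cdot),v(\cdot))]. \tag{4.4}$$
Let $f$ be periodic, with known bounds on its size and Lipschitz constant, and let it be $\kappa$-Lipschitz in $v$ for a known $\kappa<1$. Let $\|\mathcal K\|\le1$ and $\|\mathcal K-P_J\mathcal KP_J\|\le CJ^{-\alpha}$ for known $C,\alpha>0$, where $P_J$ projects onto the first $J$ elements of a known orthonormal basis $\{\varphi_i\}$. That basis need not diagonalize $\mathcal K$.

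**Theorem 4.3.** *With both $\mathcal K$ and $f$ unknown, the solution operator of (4.4) is learned to risk $\varepsilon^2$, for every $\nu$, with sample size and time polynomial in $1/\varepsilon$.*

### 4.4. Equations with shocks

Let $G^\dagger(u)$ be the viscosity solution on $[0,1]\times\mathbb T^d$ of
$$\partial_tv+h(\nabla v)=0,\qquad v(0)=u.$$
The inputs satisfy $|\nabla u|\le M$ and $D^2u\preceq MI$ in the sense of distributions. The unknown Hamiltonian $h\in C^2(\mathbb R^d)$ is convex. It agrees on $\{|p|\le M\}$ with some $f_{\theta^\dagger}$, where $\|\theta^\dagger\|\le1$ and $s>d/2+2$. The gradient of $v$ may develop jumps. For $d=1$, these are the shocks of the conservation law with flux $h$.

**Theorem 4.4.** *Condition (3.4) holds with $p=2$ in a norm equivalent to $L^2$. Hence, for every $\nu$, risk $\varepsilon^2$ is reached in polynomial time from $O(\varepsilon^{-8})$ samples.*

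## 5. Conclusion

For equations that contract in a Hilbert norm, learning the nonlinear solution operator has the statistical difficulty of one linear regression and takes logarithmically many regressions to carry out. Noise in the covariates does not change the rate.

The results have limits. The measurements must sample the whole state, although each one may be a single noisy value. Final-time data and hidden components are not covered. For evolution equations, the norm equivalence constants grow at least exponentially with the size of the nonlinearity, as in Gronwall's lemma. The sharp rate under (3.4) is open. So is efficient learning of equations that contract only in $L^1$ or $L^\infty$, such as nonconvex Hamilton–Jacobi equations.

## Appendix A. Proofs of main results

*Proof of Theorem 1.1.* Take $\mathcal W(u)=H$, $\rho=1-\kappa^2$, $a=0$, $A=1$ and $R_0=1/2$ in Theorems 3.2 and 3.3. ∎

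### A.1. Proof of Theorem 3.2

Constants in this proof are absolute.

**One layer.** Condition on the earlier batches, so that the current predictor $w$ is fixed. Put $e=\|w-G^\dagger\|_\nu$, $e_+=\|w^+-G^\dagger\|_\nu$, $\delta=\rho/8$ and $t=\rho\gamma^2/n$.

Condition also on the half of the batch that defines $P$. Apply Lemma B.1 on the range of $P$, with $g_i=G^\dagger(u_i)-b(u_i,w(u_i))$ and comparison vector $P\theta^\dagger$. The $g_i$ are square integrable by (A2) and (A3). The projection $\Pi_u$ does not increase the distance to $G^\dagger(u)$, so
$$\mathbb E[e_+^2\mid P]\le(1+\delta)^2\Big(\|T_{P\theta^\dagger}(\cdot,w)-G^\dagger\|_\nu^2+\frac\tau n\Big)+(1+\delta)\frac{\gamma^2\hat k}{n}.$$

Let $\Delta$ be the quantity in Lemma B.2 for the pair $(\Sigma_w,\widehat\Sigma)$. For $h=(I-P)\theta^\dagger$,
$$\|\Phi(\cdot,w)h\|_\nu^2=\langle h,\Sigma_wh\rangle\le2\mu_{\hat k+1}(\widehat\Sigma)+\Delta .$$
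By Young's inequality and (A3),
$$\|T_{P\theta^\dagger}(\cdot,w)-G^\dagger\|_\nu^2\le(1+\delta)\big[(1-\rho)e^2+\rho a^2\big]+(1+\delta^{-1})\big(2\mu_{\hat k+1}(\widehat\Sigma)+\Delta\big).$$
We have $(1+\delta)^3\le1+\rho/2$, and hence $(1+\delta)^3(1-\rho)\le1-\rho/2$. The choice of $\hat k$ and the min–max principle give
$$t\hat k+\mu_{\hat k+1}(\widehat\Sigma)=\mathcal R(\widehat\Sigma,t)\le2\mathcal R(\Sigma_w,t)+\Delta .$$
Combining these bounds and using Lemma B.2,
$$\mathbb Ee_+^2\le\Big(1-\frac\rho2\Big)e^2+2\rho a^2+\frac{C_1}{\rho}\Big(\mathcal R(\Sigma_w,t)+\frac{B^2\log(2n)}{n}\Big). \tag{A.1}$$

**Passing to the true spectrum.** Apply Lemma B.3 with $j=\lfloor8C_1L^2/\rho^2\rfloor$. Its last term contributes at most $\rho e^2/4$ to (A.1). Therefore
$$\mathbb Ee_+^2\le\Big(1-\frac\rho4\Big)e^2+2\rho a^2+\frac C\rho\Big(\mathcal R(\Sigma^\dagger,t)+\frac{L^2t}{\rho^2}+\frac{B^2\log(2n)}n\Big). \tag{A.2}$$

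**Summing over layers.** Consider the layer with $n=n_i$, which is followed by $i$ further layers. By (2.2), $t\le32q^{-i}\gamma^2/N$. The last bracket in (A.2) is thus at most $32q^{-i}Z$, where
$$Z:=r_N+\frac{\gamma^2L^2}{\rho^2N}+\frac{B^2\log(2N)}{\rho N}.$$
Since $1-\rho/4\le q^2$, iterating (A.2) gives
$$\mathbb E\|\widehat G-G^\dagger\|_\nu^2\le q^{2K}E_0^2+8a^2+\frac{CZ}\rho\sum_{i\ge0}q^i\le\frac{16E_0^2}{\rho N}+8a^2+\frac{8CZ}{\rho^2}.$$
This proves (3.1).

Without (A4), use $\mu_{k+1}(\Sigma_w)\le B^2/(k+1)$ with $k=\lfloor B/\sqrt t\rfloor$. It yields $\mathcal R(\Sigma_w,t)\le2B\sqrt t\le12q^{-i}\gamma B/\sqrt N$. Inserting this into (A.1) and summing in the same way proves (3.2). ∎

### A.2. Proof of Theorem 3.3

Let $\theta$ and $\theta'$ be admissible. Since $\sqrt{1-\rho}\le1-\rho/2$, (A3) and the triangle inequality give
$$\tfrac\rho2\|w-G_\theta(u)\|\le\|T_\theta(u,w)-w\|\le2\|w-G_\theta(u)\|.$$
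Take $w=G_{\theta'}(u)$, which is a fixed point of $T_{\theta'}(u,\cdot)$ by (A3). Then, for every $u$,
$$\tfrac\rho2\|G_\theta(u)-G_{\theta'}(u)\|\le\|\Phi(u,G_{\theta'}(u))(\theta-\theta')\|\le2\|G_\theta(u)-G_{\theta'}(u)\|. \tag{A.3}$$

**Upper bound.** Put $t=\gamma^2/N$. For $\theta\in\mathcal N$, Lemma B.3 with $j=0$ gives $\mathcal R(\Sigma_{G_\theta},t)\le(2+2L^2)r_N$. Now apply (3.1) with $G_\theta$ as the truth.

**Lower bound.** We first check that
$$\tfrac12r_N\le\max_{k\ge1}\min(tk,\mu_k)\le r_N. \tag{A.4}$$
For any $j\ge0$ and $k\ge1$, either $tj\ge tk$ or $\mu_{j+1}\ge\mu_k$. This gives the right inequality. For the left one, let $j$ be the largest index with $\mu_j\ge tj$, or zero if there is none. Then both $tj$ and $\mu_{j+1}$ are at most the maximum in (A.4).

We may assume $r_N>0$. Let $k$ attain that maximum, and set
$$R_1=\min\Big(R_0,\frac{\rho}{2+64L}\Big),\qquad\varepsilon^2=\min\Big(\frac{\rho^2tk}{4A},\,R_1^2\mu_k\Big).$$
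Equip the span of the first $k$ eigenvectors of $\Sigma^\dagger$ with the norm $\|(\Sigma^\dagger)^{1/2}\cdot\|$. By comparison of volumes, its ball of radius $\varepsilon$ contains at least $8^k$ points $h_i$ at mutual distance at least $\varepsilon/8$. Put $\theta_i=\theta^\dagger+h_i$.

We have $\|h_i\|\le\varepsilon/\sqrt{\mu_k}\le R_1$. By (A.3) and (A.4),
$$\|G_{\theta_i}-G^\dagger\|_\nu^2\le(2\varepsilon/\rho)^2\le\min(tk/A,\mu_k)\le r_N.$$
So $\theta_i\in\mathcal N$, and (3.3) gives $\mathrm{KL}(P_{\theta_i}^{\otimes N}\,\|\,P_{\theta^\dagger}^{\otimes N})\le k/2$. For $i\ne l$, (A.3) and (A4) give
$$2\|G_{\theta_i}-G_{\theta_l}\|_\nu\ge\|(\Sigma^\dagger)^{1/2}(h_i-h_l)\|-L\|G_{\theta_l}-G^\dagger\|_\nu\|h_i-h_l\|\ge\frac\varepsilon8-\frac{4LR_1\varepsilon}{\rho}\ge\frac\varepsilon{16}.$$
By Fano's inequality [23], any test among the $\theta_i$ has average error probability at least
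$$1-\frac{k/2+\log2}{k\log8}\ge\frac13 .$$
Every estimator therefore has worst-case risk at least $(\varepsilon/64)^2/3$. By (A.4), $\varepsilon^2\ge\frac12\min(\rho^2/(4A),R_1^2)\,r_N$. ∎

### A.3. Proof of Theorem 3.4

Condition on $\widehat G$. Put $e=\|\widehat G-G^\dagger\|_\nu$ and $h=\tilde\theta-\theta^\dagger$, so that $\|h\|\le2$. Let $\widehat\Sigma$ be the empirical version of $\Sigma_{\widehat G}$ on the new inputs.

By (A3), the residual of $\theta^\dagger$ at an input $u$ is at most $2\|\widehat G(u)-G^\dagger(u)\|$. The empirical residual of $\tilde\theta$ is no larger than that of $\theta^\dagger$. The triangle inequality gives $\mathbb E\langle h,\widehat\Sigma h\rangle\le16e^2$.

By (A4), $\Sigma^\dagger\preceq2\Sigma_{\widehat G}+2L^2e^2I$. With $\Delta$ from Lemma B.2, it follows that
$$\mathbb E\langle h,\Sigma^\dagger h\rangle\le(64+8L^2)e^2+8\,\mathbb E\Delta .$$
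Averaging over $\widehat G$ and using (3.1) proves the first claim.

By (A.3), $\|G_{\tilde\theta}-G^\dagger\|_{\nu'}^2\le4\rho^{-2}\langle h,\Sigma'h\rangle$. Hölder's inequality in the eigenbasis of $\Sigma^\dagger$ gives
$$\langle h,(\Sigma^\dagger)^\vartheta h\rangle\le\langle h,\Sigma^\dagger h\rangle^\vartheta\|h\|^{2-2\vartheta}.$$
Jensen's inequality completes the proof. ∎

### A.4. Proof of Corollary 3.5

Put $\eta=c\varepsilon^p/M^2$ and $x=\|w-G^\dagger(u)\|$. Then $\rho=2\eta c\varepsilon^{p-2}\le1/2$. Using (3.4) and $x^p\ge\varepsilon^{p-2}x^2-\varepsilon^p$,
$$\|T_{\theta^\dagger}(u,w)-G^\dagger(u)\|^2\le x^2-2\eta cx^p+\eta^2M^2\le(1-\rho)x^2+\tfrac32\rho\varepsilon^2 .$$
So (A3) holds with $a^2=3\varepsilon^2/2$. Condition (A2) holds because $\eta M\le\varepsilon^p$. Also, (3.4) gives $x^{p-1}\le M/c$, so any predictor $w_0$ satisfies (A1) with $E_0=M/c$. By (3.2), the risk is at most
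$$12\varepsilon^2+C\Big(\frac Mc\Big)^8\Big(\frac{\gamma\,\varepsilon^{4-3p}}{\sqrt N}+\varepsilon^{6-6p}\,\frac{1+\varepsilon^{2p}\log(2N)}{N}\Big).$$
The second term is at most $\varepsilon^2$ once $N\ge C'\varepsilon^{4-6p}$. ∎

### A.5. Proof of Proposition 3.6

Let $\chi\colon\mathbb F_2^n\to\{\pm1\}^n$ be given by $\chi(x)_i=(-1)^{x_i}$. The input $u$ is a uniform invertible $n\times n$ matrix over $\mathbb F_2$. For $s\in\mathbb F_2^n$, put
$$G^\dagger(u)=\chi(us),\qquad\theta^\dagger=\chi(s)/\sqrt n,\qquad y=2\chi(us+e),$$
where $e$ has independent Bernoulli$(1/4)$ entries. Then (2.1) holds with $\gamma^2=3$.

For $w\in\mathcal W$, let $\chi(x_w)$ be a nearest vertex of the cube and let $d_w\le\sqrt n$ be its distance from $w$. Define
$$F_0(u,w)=(1-2d_w)_+\,\chi(u^{-1}x_w).$$
This map is supported on disjoint balls around the vertices and is $2\sqrt n$-Lipschitz in $w$. Since $F_{\theta^\dagger}$ vanishes at $G^\dagger(u)$, the upper bound in the first claim follows.

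If $x_w=us$, then $\|F_{\theta^\dagger}\|=\sqrt n\min(2d_w,1)\ge d_w=\|w-G^\dagger(u)\|$. Otherwise, $\chi(u^{-1}x_w)$ and $\chi(s)$ differ in some coordinate. Then $\|F_{\theta^\dagger}\|\ge1$, while $\|w-G^\dagger(u)\|\le2\sqrt n$. This proves the lower bound. The second claim follows from Gaussian elimination.

For the third claim, group LPN samples into blocks of $n$ and discard the singular blocks. A block is invertible with probability greater than $1/4$, and the retained blocks are samples $(u,y)$ as above. An estimator with risk at most $1/4$ has error less than one at a fresh $u$ with probability at least $3/4$. On that event, the signs of its prediction reveal $us$, and hence $s$. ∎

## Appendix B. Supporting lemmas

**Lemma B.1 (misspecified ridge regression).** *Let $(\Phi_i,g_i,\xi_i)$, $i=0,\dots,n$, be independent and identically distributed. Suppose that $\Phi_i\colon\mathbb R^k\to H$ has norm at most $B$, that $\mathbb E\|g_i\|^2<\infty$, and that $\xi_i$ satisfies (2.1) conditionally on $(\Phi_i,g_i)$. For $\delta>0$, put*
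$$\tau=B^2/\delta,\qquad V=\tau I+\sum_{i=1}^n\Phi_i^*\Phi_i,\qquad\hat\theta=V^{-1}\sum_{i=1}^n\Phi_i^*(g_i+\xi_i).$$
*Then, for every $\theta\in\mathbb R^k$,*
$$\mathbb E\|\Phi_0\hat\theta-g_0\|^2\le(1+\delta)^2\Big(\mathbb E\|\Phi_0\theta-g_0\|^2+\frac{\tau\|\theta\|^2}n\Big)+(1+\delta)\frac{\gamma^2k}n .$$

*Proof.* Define
$$V_+=V+\Phi_0^*\Phi_0,\qquad\bar\theta=V^{-1}\sum_{i=1}^n\Phi_i^*g_i,\qquad\theta_+=V_+^{-1}\sum_{i=0}^n\Phi_i^*g_i .$$
Given all the $(\Phi_i,g_i)$, the vector $\hat\theta-\bar\theta$ is centered. The risk is therefore the sum of $\mathbb E\|\Phi_0(\hat\theta-\bar\theta)\|^2$ and $\mathbb E\|\Phi_0\bar\theta-g_0\|^2$.

The conditional covariance of $\hat\theta-\bar\theta$ is at most $\gamma^2V^{-1}\preceq(1+\delta)\gamma^2V_+^{-1}$, because $V_+\preceq(1+\delta)V$. By exchangeability,
$$\mathbb E\operatorname{tr}(V_+^{-1}\Phi_0^*\Phi_0)=\frac{\mathbb E\operatorname{tr}\big(V_+^{-1}(V_+-\tau I)\big)}{n+1}\le\frac kn .$$
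This bounds the first term.

For the second, the normal equations give $V(\theta_+-\bar\theta)=\Phi_0^*(g_0-\Phi_0\theta_+)$. Hence
$$g_0-\Phi_0\bar\theta=(I+\Phi_0V^{-1}\Phi_0^*)(g_0-\Phi_0\theta_+),$$
and the operator on the right has norm at most $1+\delta$. The vector $\theta_+$ minimizes $\sum_{i=0}^n\|g_i-\Phi_i\theta\|^2+\tau\|\theta\|^2$. By exchangeability again,
$$\mathbb E\|g_0-\Phi_0\theta_+\|^2=\frac1{n+1}\,\mathbb E\sum_{i=0}^n\|g_i-\Phi_i\theta_+\|^2\le\mathbb E\|g_0-\Phi_0\theta\|^2+\frac{\tau\|\theta\|^2}{n+1}.\qquad∎$$

**Lemma B.2 (covariance comparison).** *Let $X_1,\dots,X_n$ be independent and identically distributed nonnegative operators with $\operatorname{tr}X_i\le B^2$, mean $\Sigma$ and average $\widehat\Sigma$. Let $\Delta\ge0$ be the least number such that $\Sigma\preceq2\widehat\Sigma+\Delta I$ and $\widehat\Sigma\preceq2\Sigma+\Delta I$. Then $\mathbb E\Delta\le63B^2\log(2n)/n$.*

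*Proof.* By compression to increasing finite-dimensional subspaces and monotone convergence, we may assume finite dimension. We use the intrinsic matrix Bernstein inequality [24, Thm. 7.7.1]. It states that independent centered symmetric matrices with $\|Z_i\|\le M$ and $\sum_i\mathbb EZ_i^2\preceq V$ satisfy
$$\mathbb P\Big(\Big\|\sum_iZ_i\Big\|\ge x\Big)\le8\,\frac{\operatorname{tr}V}{\|V\|}\exp\Big(\frac{-x^2/2}{\|V\|+Mx/3}\Big)\quad\text{for }x\ge\|V\|^{1/2}+M/3 .$$

Take $M=n/(60\log(2n))$ and $\lambda=B^2/M$. Put $W_i=(\Sigma+\lambda)^{-1/2}X_i(\Sigma+\lambda)^{-1/2}$ and $Z_i=W_i-\mathbb EW_i$. Then $\|Z_i\|\le M$ and $\mathbb EZ_i^2\preceq M\,\mathbb EW_i$. Moreover, $\mathbb EW_i$ has norm at most one and trace at most $M$.

For a unit vector $h$, choose $V=nM(\mathbb EW_1+h\otimes h)$. Then $nM\le\|V\|\le2nM$ and $\operatorname{tr}V/\|V\|\le M+1$. The value $x=n/2$ is allowed, since $M\le n/40$. The probability above is then at most
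$$8(M+1)e^{-n/(18M)}\le2n^{-2}.$$
Outside this event, $\pm(\widehat\Sigma-\Sigma)\preceq(\Sigma+\lambda)/2$, so $\Delta\le\lambda$. Since $\Delta\le B^2$ always, $\mathbb E\Delta\le\lambda+2B^2n^{-2}$. ∎

**Lemma B.3 (transfer of the spectrum).** *Assume (A2) and (A4). For every predictor $w$, every $t>0$ and every integer $j\ge0$,*
$$\mathcal R(\Sigma_w,t)\le2\mathcal R(\Sigma^\dagger,t)+tj+\frac{2L^2\|w-G^\dagger\|_\nu^2}{j+1}.$$

*Proof.* Let $\Xi(u)=\Phi(u,w(u))-\Phi(u,G^\dagger(u))$ and $\Gamma=\mathbb E\,\Xi^*\Xi$. Then $\Sigma_w\preceq2\Sigma^\dagger+2\Gamma$, and $\operatorname{tr}\Gamma\le L^2\|w-G^\dagger\|_\nu^2$. By Weyl's inequality,
$$\mu_{k+j+1}(\Sigma_w)\le2\mu_{k+1}(\Sigma^\dagger)+\frac{2\operatorname{tr}\Gamma}{j+1}.$$
Add $t(k+j)$ and minimize over $k$. ∎

## Appendix C. Proofs for the applications

Since $\|\psi_j\|_{C^l}\lesssim j^{(l-s)/m}$, the sum $\sum_j\|\psi_j\|_{C^l}^2$ is finite when $s>m/2+l$.

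Suppose that $\|\Phi(u,w)\mathsf e_j\|\lesssim\|\psi_j\|_\infty$ uniformly. Then (A2) holds, and Ky Fan's principle gives
$$k\mu_{2k}\le\sum_{j>k}\mu_j\le\sum_{j>k}\langle\mathsf e_j,\Sigma^\dagger\mathsf e_j\rangle\lesssim k^{1-2s/m}.$$
Consequently,
$$r_N\lesssim(\gamma^2/N)^{2s/(2s+m)}, \tag{C.1}$$
and $D\asymp N^{m/(2s-m)}$ features suffice for the truncation in subsection 3.1.

*Proof of Theorem 4.1.* Let $H=\mathcal W(u)$ be $L^2$ with the norm $\|w\|^2=\int_0^1e^{-2\beta t}\|w(t)\|_{L^2}^2\,dt$. Write $\mathcal S$ for convolution in time with $S$. Take $b=w_0=v_0[u]$ and $\Phi(u,w)\mathsf e_j=\mathcal S\psi_j(w)$. By Young's convolution inequality,
$$\|\mathcal S\|\le\int_0^1e^{-\beta t}\|S(t)\|\,dt,$$
which tends to zero as $\beta\to\infty$.

Choose $\beta$ so that $\|\mathcal S\|\,(\sum_j\|\nabla\psi_j\|_\infty^2)^{1/2}\le1/2$. Then (A4) holds with $L=1/2$. For every $\|\theta\|\le1$, the map $T_\theta(u,\cdot)$ is a $\frac12$-contraction, and its fixed point lies within $B$ of $w_0(u)$. So all such $\theta$ are admissible with $\rho=3/4$. Also $\|\Phi\mathsf e_j\|\le\|\mathcal S\|\|\psi_j\|_\infty$, and (4.2) follows from (3.1) and (C.1).

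For sharpness, take $S(t)=e^{t\Delta}$ and spatially constant initial data, uniform on a period cell of $f$. At $\theta^\dagger=0$, we have $G^\dagger(u)=u$ and $\Phi\mathsf e_j=t\,\psi_j(u)$. These features are orthogonal in $L^2_\nu$, so $\mu_j\asymp j^{-2s/m}$. Apply Theorem 3.3 with $R_0=1$. ∎

*Proof of Theorem 4.2.* Put $\Lambda=C_0^2/c_0$ and $\kappa_0=(1-c_0^2/C_0^2)^{1/2}<1$. Expanding the square shows that $|D_pf-\Lambda I|\le\kappa_0\Lambda$. Let $\mathcal L=\iota\partial_t-\Lambda\Delta$. Define $T_\theta(u,w)$ as the solution $z$, with zero spatial mean, of
$$\mathcal Lz=\operatorname{div}\big(f_\theta(x,u,\nabla w)-\Lambda\nabla w\big)+g,$$
with the given initial datum if $\iota=1$.

For $\beta\ge1$, let $\|\cdot\|_{-,\beta}$ be the norm on vector fields that is dual to $(\|\phi\|_{L^2}^2+\beta^{-1}\|\nabla\phi\|_{L^2}^2)^{1/2}$. On functions with zero spatial mean, put
$$\|z\|:=\|\nabla z\|_{-,\beta},$$
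taking in addition the $L^2$ norm in time if $\iota=1$. The Fourier weight of this norm is $|k|^2/(1+|k|^2/\beta)\in[1/2,\beta]$, so it is equivalent to $L^2$. We need two facts.

(i) The operator $\nabla\mathcal L^{-1}\operatorname{div}$, with zero initial datum, has norm at most $1/\Lambda$ for $\|\cdot\|_{-,\beta}$. Indeed, on the Fourier mode $k$ it acts as $-kk^\top/(\Lambda|k|^2)$ if $\iota=0$, and as convolution in time with $-kk^\top e^{-\Lambda|k|^2t}$ if $\iota=1$.

(ii) Multiplication by a matrix field $J$ that is Lipschitz in $x$ has norm at most $\|J\|_\infty+\beta^{-1/2}\|\nabla J\|_\infty$ for $\|\cdot\|_{-,\beta}$. This follows from the product rule for $J^\top\phi$ and duality.

Let $v=G^\dagger(u)$ and $w\in\mathcal W$. Put $z=w-v$ and $J=\int_0^1D_pf(x,u,\nabla v+\sigma\nabla z)\,d\sigma$. Then $\|\nabla J\|_\infty\le C$, with $C$ depending only on $d$, $m$, $M$ and $\|f\|_{C^2}$. Since $T_{\theta^\dagger}(u,w)-v=\mathcal L^{-1}\operatorname{div}((J-\Lambda I)\nabla z)$, facts (i) and (ii) give
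$$\|T_{\theta^\dagger}(u,w)-v\|\le\big(\kappa_0+C\Lambda^{-1}\beta^{-1/2}\big)\|w-v\|.$$
For large $\beta$, the factor is at most $(1+\kappa_0)/2$. This is (A3) with $a=0$.

The features are $\Phi(u,w)\mathsf e_j=\mathcal L^{-1}\operatorname{div}\psi_j(x,u,\nabla w)$. By (i), their norms are at most $\|\psi_j\|_\infty/\Lambda$. The argument just given, with $\psi_j$ in place of $f-\Lambda p$, shows that they are $C\|\psi_j\|_{C^2}$-Lipschitz on $\mathcal W$. This proves (A2) and (A4). The set $\mathcal W$ is closed, convex and bounded, so (A1) holds with $w_0=0$. Conclude by (3.1) and (C.1). ∎

*Proof of Theorem 4.3.* Take $\mathcal W(u)=L^2(\Omega)$ and $b=w_0=0$. By Jackson's theorem, there is a function $f_J$ in the span of $\zeta_1,\dots,\zeta_J$ with $\|f-f_J\|_\infty\lesssim J^{-1/m}$. Hence
$$\|P_J\mathcal KP_Jf_J(u,w)-G^\dagger(u)\|\le\kappa\|w-G^\dagger(u)\|+\epsilon_J,\qquad\epsilon_J\lesssim J^{-\alpha}+J^{-1/m}.$$
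The map $P_J\mathcal KP_Jf_J(u,w)$ is a linear combination of the $J^3$ features $\varphi_i\langle\varphi_j,\zeta_l(u,w)\rangle$, with a coefficient vector of norm $O(\sqrt J)$. After rescaling the features so that this norm is at most one, Bessel's inequality gives $B=O(J)$.

By convexity, $(\kappa x+\epsilon_J)^2\le\kappa x^2+\epsilon_J^2/(1-\kappa)$. So (A3) holds with $\rho=1-\kappa$ and $a=\epsilon_J/(1-\kappa)$. Choose $J$ and then $N$ polynomial in $1/\varepsilon$, and apply (3.2). ∎

*Proof of Theorem 4.4.* Use the norm $\|w\|^2=\int_0^1\!\int e^{-\beta t}w^2\,dx\,dt$. Let $M_1=(\sum_j\|\psi_j\|_\infty^2)^{1/2}$. Let $\mathcal W(u)$ consist of the Lipschitz functions $w$ with
$$w(0)=u,\qquad|\nabla w|\le M,\qquad|\partial_tw|\le M_1,\qquad D_x^2w\preceq MI .$$
This set is convex, and it is compact by the Arzelà–Ascoli theorem. It contains $v=G^\dagger(u)$. Indeed, the Hopf–Lax formula [25] expresses $v(t)$ as an infimum of translates of $u$ plus constants, which preserves both spatial bounds. The equation then bounds $\partial_tv$.

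Put $F_\theta(u,w)=\partial_tw+f_\theta(\nabla w)$. Then $\|F_{\theta^\dagger}\|\le2M_1$ and $\|\Psi\|_{\rm HS}\le M_1$. With $z=w-v$, we have almost everywhere
$$F_{\theta^\dagger}(u,w)=\partial_tz+V\cdot\nabla z,\qquad V=\int_0^1Dh(\nabla v+\sigma\nabla z)\,d\sigma .$$

If $\phi$ is smooth, with $|\nabla\phi|\le M$ and $D^2\phi\preceq MI$, then convexity of $h$ gives
$$\operatorname{div}Dh(\nabla\phi)=\operatorname{tr}\big(D^2h(\nabla\phi)\,D^2\phi\big)\le M\sup_{|p|\le M}\operatorname{tr}D^2h(p)\le C_h,$$
where $C_h$ is uniform over $\|\theta^\dagger\|\le1$. Mollifying $v+\sigma z$ in $x$ and passing to the limit shows that $\operatorname{div}V\le C_h$ in the sense of distributions. Since $z(0)=0$ and $z^2$ is nonnegative and Lipschitz, integration by parts gives
$$\langle F_{\theta^\dagger}(u,w),z\rangle=\frac12\int_0^1\!\!\int e^{-\beta t}(\partial_t+V\cdot\nabla)z^2\,dx\,dt\ge\frac{\beta-C_h}{2}\,\|z\|^2 .$$
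Take $\beta=C_h+2$ and apply Corollary 3.5 with $c=1$ and $p=2$, using $2\max(M_1,1)$ as the bound on the residual. ∎
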